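\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Differentially private clustering in every normed space\\ via a reduction to one cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $d$-dimensional Euclidean space, $(\eps,\delta)$-differentially private $k$-means and $k$-median admit a constant approximation ratio with additive error $\tilde O(k\sqrt d/\eps)$. The known algorithms rely on dimension reduction, which is not available for a general norm. We prove that the same bound holds for \emph{every} norm on $\R^d$, and that for every norm it is optimal up to logarithmic factors. The main tool is a reduction valid in all metric spaces: if $m$ points suffice to locate one cluster privately, then $k$ clusters can be found with additive error $\tilde O(km/\eps)$. The reduction never enumerates candidate centers. It achieves a constant ratio in quasi-polynomial time, and a polylogarithmic ratio in polynomial time.
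\end{abstract}

\section{Introduction}

In $(k,z)$-clustering we are given $n$ points of a metric space, and we seek $k$ centers that minimize the sum of the $z$th powers of the distances from the points to their nearest centers. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. When the points describe people, we want the centers to be differentially private \cite{DMNS}. This forces an additive error on top of the approximation ratio.

Chaturvedi, Nguyen and Xu \cite{CNX} asked whether the additive error can be nearly linear in $k$. They obtained $\tilde O(k\sqrt d/\eps)$ for Euclidean $k$-means. A private algorithm cannot use data points as centers, and in high dimension there are exponentially many other candidates. Their algorithm, like its predecessors and successors, gets around this with Euclidean geometry: it projects or hashes the data so that polynomially many candidates remain.

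Data is also compared in other ways, such as the $\ell_p$ norms, the operator and nuclear norms of matrices, or the earth mover's distance. General norms have no Johnson--Lindenstrauss lemma; it fails already in $\ell_1$ \cite{BC}. Non-private constant-factor algorithms do not mind, since they work in every metric space. It has been unclear whether the same is true with privacy.

\paragraph{Question:} Is the additive error $\tilde O(k\sqrt d/\eps)$ special to Euclidean space? In a general space, does privately finding $k$ clusters cost more than $k$ times as much as finding one?

\subsection{Related work}

Gupta et al.\ \cite{GLMRT} introduced private $k$-median for finite metrics. Jones, Nguyen and Nguyen \cite{JNN} reduced the additive error to $\tilde O(k/\eps)$, with running time polynomial in the size of the metric. In high-dimensional Euclidean space, the algorithms of \cite{BDLMZ,KS} were followed by \cite{CNX} and by Ghazi, Kumar and Manurangsi \cite{GKM}. The latter approach the best non-private ratio $w$ at the price of a larger power of $k$. These guarantees have been carried to other privacy models \cite{DHS} and to fully dynamic data \cite{AACH}. Peter, Tsfadia and Ullman \cite{PTU} proved a Euclidean lower bound of $\tilde\Omega(k\sqrt d)$. Private averaging of a single Euclidean cluster is studied in \cite{NSV,FC}. In $\ell_\infty$, accurate private coresets are computationally hard \cite{GGKKKM}.

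For a general norm we know of two earlier routes. Running \cite{JNN} on a net gives error $\tilde O(kd/\eps)$ and takes time exponential in $d$. Replacing the norm by a Euclidean one gives a ratio polynomial in $d$.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c}
\textbf{Reference}&\textbf{Norm}&\textbf{Ratio}&\textbf{Additive error}&\textbf{Time}\\\hline
\cite{CNX}&$\ell_2$&$O(1)$&$k\sqrt d$&polynomial\\
\cite{GKM}&$\ell_2$&$(1+\alpha)w$&$k\sqrt d+k^{O_\alpha(1)}$&polynomial\\
\cite{JNN} on a net&any&$O(1)$&$kd$&$\exp(\tilde O(d))$\\\hline
Theorem \ref{thm:norm}(a)&any&$O(1)$&$k\sqrt d$&quasi-polynomial\\
Theorem \ref{thm:norm}(b)&any&polylogarithmic&$k\sqrt d$&polynomial
\end{tabular}
\caption{Private $k$-means. Additive errors omit logarithms, $1/\eps$ and the squared diameter.}
\end{table}

\subsection{Contributions}

Throughout, $z\ge1$ is fixed, $0<\eps\le1$, $0<\delta<1$, and $L=\Theta(\log(n/\delta))$.

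\begin{theorem}\label{thm:norm}
For every norm on $\R^d$ there are $(\eps,\delta)$-differentially private algorithms that, given at most $n$ points in a ball of diameter $\Delta$, return with probability $1-\delta/n$ a set of $k$ centers of cost at most
\begin{enumerate}
\item[(a)] $O(1)\cdot\OPT+O\big(\Delta^z k\sqrt{d\log 2d}\;L^{7/2}/\eps\big)$, in time $\poly(d)\exp(O(L^7))$;
\item[(b)] $O(L^{2z})\cdot\OPT+\tilde O\big(\Delta^z k\sqrt d/\eps\big)$, in time $\poly(n,d,L)$.
\end{enumerate}
\end{theorem}

Section \ref{sec:avg} specifies how the norm is accessed. Our main theorem, from which this one follows, needs no linear structure. An \emph{$(m,b)$-locator} is a private algorithm that, given at least $m$ points of diameter at most $r$, returns a point within $br$ of them (Definition \ref{def:loc}).

\begin{theorem}\label{thm:main}
Suppose a metric space of diameter at most $\Delta$ has an $(m,b)$-locator. There is an $(\eps,\delta)$-differentially private algorithm that with probability $1-\delta/n$ returns $k$ centers of cost at most
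\[
O(b\Gamma)^z\,\big(\OPT+\Delta^z k(m+L)L^2/\eps\big).
\]
One may take $\Gamma=2$ with running time $\exp(O(L^7))$, or $\Gamma=O(L^2)$ with running time $\poly(n,L)$. The space is accessed only through distance evaluations and $O(n^2)$ calls to the locator.
\end{theorem}

The additive error in Theorem \ref{thm:norm} cannot be substantially improved for any norm.

\begin{theorem}\label{thm:lb}
Fix any norm on $\R^d$, with $d$ sufficiently large in terms of $z$. Let $k\le2^d$, $\delta\le\eps/\sqrt d$, $n\ge k\sqrt d/\eps$ and $1\le\gamma\le d^{z/4}$. If an $(\eps,\delta)$-differentially private algorithm has expected cost at most $\gamma\OPT+E$ on all datasets in a ball of diameter $1$, then
\[
E=\Omega\Big(\frac{k\sqrt d}{\eps\,\gamma^{1/z}\log^{z+1}d}\Big).
\]
\end{theorem}

Some constant loss in the ratio is also necessary, whatever the running time.

\begin{theorem}\label{thm:two}
Let $0<\alpha\le1$, $\eps\le\alpha/8$, $\delta\le\eps/3$ and $n\ge d/\eps$. If an $(\eps,\delta)$-differentially private algorithm for $1$-median in the unit ball of $\ell_\infty^d$ has expected cost at most $(2-\alpha)\OPT+E$, then $E\ge\alpha^2d/(64\eps)$.
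\end{theorem}

We do not improve the Euclidean bounds. We also do not obtain a constant ratio in polynomial time for all norms; that remains open.

The outer loop of our algorithm follows \cite{JNN,CNX}. At geometrically increasing radii it repeatedly picks a center and removes the points nearby. The argument of \cite{GLMRT} keeps the privacy loss independent of the number of rounds. What is new is how a center is picked. One would like to hand the locator all the points near a randomly chosen data point. This is not private, because the chosen point may be the one we must protect, and it determines the whole set.

Instead we sample a \emph{tuple of nearby data points in which every entry can be replaced}. The tuple stays secret, and only the locator's output on it is published. If a new point appears in the tuple, we compare with the many tuples that have something else in its place, and the locator hides the difference.

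We give two such distributions. The first is a Gibbs measure that penalizes distant pairs. Its coordinates are exchangeable, so a few of them predict the conditional law of the next one, and importance sampling takes only quasi-polynomial time. This is in the spirit of \cite{JKR,CD}. The second is a random walk indexed by a binary tree and biased by a Katz centrality \cite{Katz}. It can be sampled exactly in polynomial time. Both distributions include a heavy ``stop'' outcome, a device also used in \cite{EMN}.

\section{Preliminaries}

\subsection{Objective function}

The data lies in a metric space $(M,\dist)$, scaled so that $\Delta=1$. We write $B(x,r)$ for the closed ball. A dataset $D$ is a multiset of at most $n$ points, where $n\ge2$ is public. Copies of a point count as distinct elements. We put $\cost_D(S)=\sum_{x\in D}\dist(x,S)^z$, and $\OPT$ is the optimal cost over $k$ centers in $M$. Allowing centers outside $M$ changes $\OPT$ by a factor of at most $2^z$. Implied constants may depend on $z$. With $C$ a sufficiently large absolute constant, we set
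\[
\beta=\frac{\delta}{Cn^3},\qquad L=\lceil\log_2(n/\beta)\rceil .
\]

\subsection{Differential privacy}

Two datasets are neighbors if one is obtained from the other by adding a point. An algorithm $\mathcal A$ is $(\eps,\delta)$-differentially private (DP) if $\Pr[\mathcal A(D)\in A]\le e^\eps\Pr[\mathcal A(D')\in A]+\delta$ for all neighbors $D,D'$ and all events $A$. We use the Laplace mechanism, basic adaptive composition and group privacy \cite{DR}. By group privacy, a $(1,\beta)$-DP algorithm satisfies
\begin{equation}\label{eq:group}
\Pr[\mathcal A(D)\in A]\le e^j\big(\Pr[\mathcal A(D')\in A]+\beta\big)
\end{equation}
whenever $D$ and $D'$ differ by at most $j$ insertions and deletions. We also use the following consequence of \cite{BS}. Answering $N$ adaptive vector queries of $\ell_2$ sensitivity $s$ with standard Gaussian noise is $(1,\beta)$-DP if $Ns^2\le1/(4L)$.

\subsection{Private averaging}\label{sec:avg}

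\begin{definition}\label{def:loc}
An \emph{$(m,b)$-locator}, where $b\ge1$, is a family of $(1,\beta)$-DP algorithms $\Loc_r$, for $r\ge1/n$, that map finite multisets of $M$ to points of $M$ and have the following property. If $|S|\ge m$ and $S$ has diameter at most $r$, then with probability at least $1-\beta$ the point $\Loc_r(S)$ is within $br$ of every point of $S$.
\end{definition}

Increasing $m$ if necessary, we assume that it is an integer and $m\ge L$.

Now let $\|\cdot\|$ be a norm on $\R^d$ with unit ball $K$ and dual norm $\|\cdot\|_*$, and let $M=K/2$. We write $|\cdot|$ for the Euclidean norm and $g$ for a standard Gaussian vector.

\begin{theorem}[Lewis, Figiel--Tomczak-Jaegermann, Pisier; see {\cite[Chapters 2--3]{Pisier}}]\label{thm:MM}
There is an absolute constant $C_0\ge1$ such that, for every norm on $\R^d$, after a linear change of coordinates we have $\E\|g\|\le1$ and $\E\|g\|_*\le W:=C_0\,d\log_2(2d)$.
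\end{theorem}

We use these coordinates throughout. They depend only on the norm, and we regard the change of coordinates as part of its description. Running times are measured in real arithmetic, with oracles for evaluating the norm, maximizing a linear function over $K$, and Euclidean projection onto $K$. Every $c\in K$ has $|c|\le2W$, because $\sqrt{2/\pi}\,|c|=\E|\ip{c,g}|\le W$.

The locator below combines Gaussian-width analyses of private algorithms \cite{NTZ,TTZ}, Gaussian smoothing from online learning \cite{ALST}, and repeated shrinking of a confidence ball \cite{BDKU}.

\begin{lemma}\label{lem:loc}
For every norm on $\R^d$, the space $M=K/2$ has an $(m,201)$-locator with $m=O(\sqrt W L^{3/2})$. It runs in time $\poly(|S|,d,L)$.
\end{lemma}

\begin{proof}
We access $S$ only through queries of the form
\[
\frac1{\max(|S|,m)}\sum_{x\in S}\varphi(x)+g,\qquad\text{where }|\varphi(x)|\le1\text{ for all }x.
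\]
The noiseless query has sensitivity at most $2/m$. We will make $O(WL^2)$ queries, so the stated $m$ gives $(1,\beta)$-DP. For utility, assume that $|S|\ge m$ and that $S$ has diameter at most $r$, and fix $x^*\in S$.

Suppose we know a point within distance $R\ge100r$ of $x^*$. We show how to halve $R$. Translate and rescale so that the known point is $0$ and $R=1$. Then $x^*\in K$. Let $e_x(c)$ be the vector from $c$ to its Euclidean projection onto $x+K/100$, and let $G(c)$ be the average of $|e_x(c)|$ over $x\in S$. The function $G$ is convex, and $G(x^*)=0$. The average $u(c)$ of the vectors $-e_x(c)/|e_x(c)|$, with $0/0=0$, is a subgradient at $c$.

\emph{Making $G$ small.} Let $T=\lceil10^6W\rceil$ and $\Phi_v(\theta)=\E\|\theta+\sqrt v\,g\|_*$. The gradient $\nabla\Phi_v(\theta)$ is the expectation of the maximizer of $\ip{\theta+\sqrt v\,g,c}$ over $c\in K$. By Gaussian integration by parts, the Hessian of $\Phi_v$ has operator norm at most $2W/\sqrt v$.

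Start with $\theta_0=0$. For $t=0,\dots,T-1$, let $c_t\in K$ be the average of $T$ independent samples of this maximizer, with $\theta=\theta_t$ and $v=2T-t$. Then query $u_t=u(c_t)$ and put $\theta_{t+1}=\theta_t-(u_t+g_t)$, where $g_t$ is the noise of the query. We have $\E|c_t-\nabla\Phi_{2T-t}(\theta_t)|\le2W/\sqrt T$ and $|u_t|\le1$, so
\[
\E\,\Phi_{2T-t-1}(\theta_{t+1})=\E\,\Phi_{2T-t}(\theta_t-u_t)\le\E\,\Phi_{2T-t}(\theta_t)-\E\ip{u_t,c_t}+3W/\sqrt T .
\]
Also $\Phi_{2T}(0)\le\sqrt{2T}\,W$, and $\E\,\Phi_T(\theta_T)\ge\E\ip{\theta_T,x^*}=-\sum_t\E\ip{u_t,x^*}$. Summing over $t$ gives $\sum_t\E\ip{u_t,c_t-x^*}\le5W\sqrt T$. By convexity, the mean $\bar c\in K$ of the $c_t$ satisfies $\E\,G(\bar c)\le5W/\sqrt T$.

\emph{Averaging the residuals.} Call $x$ \emph{kept} if $|e_x(\bar c)|\le\sqrt W$. The expected fraction of points not kept is at most $5\sqrt{W/T}\le1/200$. Let $\varphi(x)=e_x(\bar c)/\sqrt W$ for kept points and $\varphi(x)=0$ otherwise. Ask this query $T$ times, and return $\bar c$ plus $\sqrt W$ times the mean answer.

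The result is the average of the points $y_x=\bar c+\sqrt W\varphi(x)$, plus noise $\sqrt{W/T}\,g$. If $x$ is kept, then $y_x\in x+K/100$, and so $\|y_x-x^*\|\le2/100$. Otherwise $\|y_x-x^*\|\le2$. The expected distance of the result from $x^*$ is thus at most $0.02+0.01+0.001<1/32$. Hence the result is within $1/8$ of $x^*$ with probability at least $3/4$.

Repeat both steps $O(L)$ times. Choose a result that is within $1/4$ of more than half of the results, or any result if there is none. Except with probability $\beta/n$, the chosen point is within $3/8$ of $x^*$. This halves $R$.

Starting from the origin and $R=1$, at most $\log_2n$ halvings give a point within $100r$ of $x^*$. Retracting it radially to $M$ moves it by at most $100r$.
\end{proof}

\subsection{Other technical tools}

We use the inequality $\dist(x,y)^z\le2^{z-1}(\dist(x,u)^z+\dist(u,y)^z)$. We also use that local search with centers among the input points is a polynomial-time $O(1)$-approximation for $(k,z)$-clustering in any metric \cite{GT}. Hoeffding's inequality \cite{Hoe} states that the mean of $j$ samples without replacement from a list of numbers in $[0,1]$ deviates from the mean of the list by more than $u$ with probability at most $2e^{-2ju^2}$. The last tool is the standard guarantee for importance resampling.

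\begin{lemma}\label{lem:sir}
Let $\pi$ and $P$ be distributions on a finite set, with $P>0$ and $\pi\{\pi/P>U\}\le\beta'$. Draw $N$ independent samples from $P$, and return one of them with probability proportional to $\pi/P$. The result is within total variation distance $\beta'+U/N$ of $\pi$.
\end{lemma}

\begin{proof}
Let $\varrho=\pi/P$, so that $\E_P\varrho=1$. By Jensen's inequality, $o$ is returned with probability
\[
NP(o)\,\E\frac{\varrho(o)}{\varrho(o)+\sum_{i=2}^N\varrho(o_i)}\ge\frac{N\pi(o)}{\varrho(o)+N-1}.
\]
This is at least $(1-U/N)\pi(o)$ whenever $\varrho(o)\le U$.
\end{proof}

This procedure needs $\pi$ only up to normalization.

\section{Lower bounds}

We use the fingerprinting method \cite{BUV}, with one independent instance per cluster as in \cite{PTU}. Theorem \ref{thm:MM} converts accuracy in the given norm into Euclidean correlation.

\begin{proof}[Proof of Theorem \ref{thm:lb}]
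By comparing volumes, there are $p_1,\dots,p_k\in K/4$ at pairwise distances at least $1/8$. Let $\clip$ be the radial retraction onto $K/32$, which is $2$-Lipschitz. For a small constant $c>0$, put
\[
\alpha=10^{-4},\qquad\zeta=\frac{\alpha d}{16W},\qquad\sigma=\frac{c\,\zeta}{\gamma^{1/z}},\qquad t=\Big\lfloor\frac{\sigma\sqrt d}{15\eps\alpha}\Big\rfloor .
\]
For large $d$ we have $1\le t\le\sqrt d/\eps$. Draw independent vectors $\mu_j\sim N(0,\alpha^2I)$ and $g_{ji}\sim N(0,I)$. The dataset consists of the points $x_{ji}=p_j+\clip(\mu_j+\sigma g_{ji})$, for $j\le k$ and $i\le t$.

All moments of $\|g\|$ are equivalent, so the centers $p_j+\clip(\mu_j)$ show that $\E\,\OPT=O(kt\sigma^z)$. We prove that $E>kt\gamma\sigma^z$, which is the claimed bound. Suppose otherwise. By Jensen's inequality, the expected average distance $\bar s$ from a data point to the output $S$ is then $O(c\zeta)$.

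\emph{Extracting an estimator.} The open balls of radius $1/16$ around the $p_j$ are disjoint. If the $j$th ball contains no center, every $x_{ji}$ is at distance at least $1/32$ from $S$. There are at most as many balls with several centers as with none. So the expected fraction of balls that do not contain exactly one center is at most $64\bar s$. For those balls put $v_j=0$.

If the $j$th ball contains exactly one center $c_j$, put $v_j=c_j-p_j$. In this case $\|x_{ji}-c_j\|\le3/32$, and every other center is at distance at least $1/32$ from $x_{ji}$. So $\|x_{ji}-c_j\|\le3\,\dist(x_{ji},S)$.

It follows that $\E\|v_j-\clip(\mu_j)\|$, averaged over $j$, is at most $5\bar s+2\sigma$. For small $c$ this is at most $\zeta/300$. Fix an index $j$ that meets this bound, and drop it from the notation. Let $\hat\mu$ be a point nearest to $v$, in the norm $\|\cdot\|$, in the Euclidean ball of radius $2\alpha\sqrt d$.

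For large $d$, with probability at least $0.99$ we have $\|v-\clip(\mu)\|\le\zeta$, $\clip(\mu)=\mu$ and $|\mu|\le2\alpha\sqrt d$. On this event $\|\hat\mu-\mu\|\le2\zeta$. Off this event we apply Cauchy--Schwarz, with $\E|\mu|^4\le3\alpha^4d^2$. This gives
\[
\E\ip{\hat\mu,\mu}\ge\alpha^2d-2\zeta\alpha W-\tfrac{2+\sqrt3}{10}\,\alpha^2d\ge\alpha^2d/2 .
\]

\emph{Fingerprinting.} The estimator depends on $\mu$ only through the vectors $u_i=\mu+\sigma g_i$. Since $\E[\mu\mid u_1,\dots,u_t]=\alpha^2\sum_iu_i/(\sigma^2+t\alpha^2)$, we obtain
\[
\sum_i\E\ip{\hat\mu,g_i}=\frac{\sigma}{\alpha^2}\,\E\ip{\hat\mu,\mu}\ge\frac{\sigma d}2 .
\]
Let $\hat\mu'$ be the estimator computed with the $i$th point of this cluster deleted. It is independent of $g_i$. So the positive and negative parts of $\ip{\hat\mu',g_i}$ have the same expectation, which is at most $\alpha\sqrt d$. Condition on the Gaussian vectors and apply privacy to the two parts. This gives
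\[
\E\ip{\hat\mu,g_i}\le(e^\eps-e^{-\eps})\alpha\sqrt d+2\delta\cdot2\alpha\sqrt d\;\E|g_i|\le7\eps\alpha\sqrt d .
\]
Hence $t\ge\sigma\sqrt d/(14\eps\alpha)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $t=\lfloor\alpha/(8\eps)\rfloor$, and let $s\in\{\pm1\}^d$ be uniform. For each standard basis vector $e_j$, the dataset has $t$ copies of $s_je_j$. The center $s/2$ shows that $\OPT\le td/2$.

For the output $c$, let $a_j^\pm=\min(2,\|c\mp s_je_j\|_\infty)$. Then $a_j^++a_j^-\ge2$. Flipping $s_j$ takes $2t$ insertions and deletions, and it exchanges the roles of $a_j^+$ and $a_j^-$. By group privacy,
\[
\E a_j^-\le e^{\alpha/4}\,\E a_j^++2\cdot2te^{\alpha/4}\delta\le e^{\alpha/4}\,\E a_j^++\alpha/4 .
\]
So $\E a_j^+\ge(2-\alpha/4)/(1+e^{\alpha/4})\ge1-\alpha/4$. Therefore
\[
E\ge td(1-\alpha/4)-td(1-\alpha/2)\ge\alpha^2d/(64\eps).\qedhere
\]
\end{proof}

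\section{Algorithm}

From now on, $M$ is any metric space of diameter at most $1$ with an $(m,b)$-locator. We use the following notation.
\begin{itemize}
\item $\tau=CmL^2/\eps$ is the size at which a cluster becomes visible. If $\tau>n$, any fixed output satisfies Theorem \ref{thm:main}, so we assume $\tau\le n$.
\item $\eta=\eps/(16L)$ is the privacy loss that we allow in one round.
\item A \emph{tuple over $Y$} is an element $\omega\in(Y\cup\{\bot\})^q$, where $q\le mL$. Its \emph{entries} are its coordinates other than $\bot$, counted with multiplicity. $\Loc_\rho(\omega)$ means the locator applied to the entries.
\end{itemize}

\begin{definition}\label{def:sel}
A \emph{selector of spread $\Gamma$} does the following for each $r\in[1/n,1]$ and each dataset $Y$. It gives a weight $w_Y(\omega)\ge0$ to every tuple over $Y$, and a positive weight independent of $Y$ to an extra outcome $\Stop$. It also declares some tuples \emph{good for $Y$}. Outcomes are drawn with probability proportional to their weights. With $\rho=\Gamma r$, we require:
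\begin{enumerate}
\item[(S1)] The tuples that are not good have total probability at most $\beta$. A good tuple has at least $m$ entries, they have diameter at most $\rho$, and one of them has at least $\tau/2$ points of $Y$ within distance $\rho$.
\item[(S2)] If $Y$ contains at least $16\tau$ points of diameter at most $r$, then $\Stop$ has probability at most $\beta$.
\end{enumerate}
If a dataset $Y'$ is $Y$ with a point $x$ added, we require that tuples good for $Y$ are good for $Y'$. Moreover, for every $\omega$ that is good for $Y'$:
\begin{enumerate}
\item[(S3)] If $x$ does not occur in $\omega$, then $|w_{Y'}(\omega)/w_Y(\omega)-1|$ is at most $\eta/2$. It is at most $\beta$ if no entry is within $\rho$ of $x$.
\item[(S4)] If $x$ occupies exactly the set of coordinates $I\ne\emptyset$, then $w_{Y'}(\omega)\le2(2/\tau)^{|I|}\sum_{\tilde\omega}w_Y(\tilde\omega)$. The sum is over the tuples over $Y$ that agree with $\omega$ outside $I$.
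\end{enumerate}
\end{definition}

Given a selector, the algorithm has three steps.

\paragraph{Step 1: peeling.} Set $Y=D$ and $J=\lfloor\log_2n\rfloor$. For $j=0,\dots,J$, run a \emph{phase} with $r=r_j=2^{j-J}$, $\rho=\Gamma r$ and $R=(b+1)\rho$. A phase consists of at most $n+1$ \emph{rounds}, each as follows.
\begin{enumerate}
\item Draw an outcome from the selector on $Y$. If it is $\Stop$, publish $\Stop$ and end the phase.
\item Otherwise the outcome is a tuple $\omega$, which stays secret. Publish the center $c=\Loc_\rho(\omega)$.
\item Record $n_c=|Y\cap B(c,R)|$, and remove these points from $Y$.
\end{enumerate}

\paragraph{Step 2: the proxy dataset.} Add Laplace noise of scale $2/\eps$ to each $n_c$, and round the result to the nearest integer $\tilde n_c\in[0,2n]$. Let $\tilde X$ contain $\tilde n_c$ copies of each $c$.

\paragraph{Step 3: non-private clustering.} Run local search on $\tilde X$ and return its centers. If $\tilde X$ is empty, return a fixed point.

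\medskip
We now define the two selectors and show how to sample from them. Properties (S1) and (S2) are proved in Section \ref{sec:util}, and the remaining properties in Section \ref{sec:priv}.

\paragraph{The Gibbs selector.} Let $\Gamma=2$, $q=mL$ and $\lambda=4L^2$. Put $F(y,y')=1$ if $y,y'\ne\bot$ and $\dist(y,y')>r$, and $F(y,y')=0$ otherwise. A tuple with $s$ entries has weight
\[
w_Y(\omega)=\tau^{-s}\exp\Big(-\frac\lambda{q-1}\sum_{i<j}F(\omega_i,\omega_j)\Big),
\]
and $\Stop$ has weight $8^q$. A tuple is good if it has the three properties listed in (S1).

\begin{claim}\label{clm:sample}
The Gibbs selector can be sampled to within total variation distance $3\beta$ in time $\exp(O(L^7))$.
\end{claim}

\begin{proof}
Let $\mu$ be the law of the selector conditioned on not stopping. Put $a(\bot)=1$ and $a(y)=1/\tau$ for $y\in Y$. Let $P$ be the law that draws the coordinates in order, taking $\omega_{j+1}$ from
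\[
\nu_j(y)\propto a(y)e^{-\lambda f_j(y)},\qquad\text{where }f_j(y)=\frac1j\sum_{i\le j}F(\omega_i,y)\text{ and }f_0=0 .
\]
We bound $\mu(\omega)/P(\omega)$ for $\omega\sim\mu$. All probabilities in the next three paragraphs refer to $\mu$.

Given all the other coordinates, $\omega_{j+1}$ has law $\nu_j^*(y)\propto a(y)e^{-\lambda f_j^*(y)}$. Here $f_j^*(y)$ is the average of $F(\omega_i,y)$ over $i\ne j+1$. Let $D_j=\max_y|f_j(y)-f_j^*(y)|\le1$. Then $e^{-2\lambda D_j}\le\nu_j^*/\nu_j\le e^{2\lambda D_j}$. Given only $\omega_{\le j}$, the law of $\omega_{j+1}$ is $\pi_j=\E[\nu_j^*\mid\omega_{\le j}]$. By convexity,
\[
\chi_j:=\sum_y\frac{\pi_j(y)^2}{\nu_j(y)}-1\le\E\big[(e^{2\lambda D_j}-1)^2\mid\omega_{\le j}\big].
\]

The measure $\mu$ is exchangeable. So, given the multiset of the coordinates other than the $(j+1)$st, the first $j$ coordinates are a sample from it without replacement. Put $u_0=1$, and $u_j=\sqrt{3\lambda/j}$ for $j\ge1$. Hoeffding's inequality and a union bound over $y$ give $\Pr[D_j>u_j]\le2(n+1)e^{-6\lambda}$. Let $\xi_j=e^{4\lambda}\Pr[D_j>u_j\mid\omega_{\le j}]$. Then $\E\sum_j\xi_j\le2q(n+1)e^{-2\lambda}\le\beta$, so $\sum_j\xi_j\le1$ except with probability $\beta$. For $x\ge0$ we have $\ln(1+(e^x-1)^2)\le3x^2$. Hence, on this event,
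\[
\sum_{j<q}\ln(1+\chi_j)\le\sum_{j<q}\big(12\lambda^2u_j^2+\xi_j\big)=O(\lambda^3\log q)=O(L^7).
\]

Given $\omega_{\le j}$, the ratio $\pi_j(\omega_{j+1})/\nu_j(\omega_{j+1})$ has mean $1+\chi_j$. The product of these ratios is $\mu(\omega)/P(\omega)$. So $\mu(\omega)/P(\omega)$ divided by $\prod_j(1+\chi_j)$ has mean $1$, and it exceeds $1/\beta$ with probability at most $\beta$. Thus $\mu/P\le U$ except with probability $2\beta$, for some $U=\exp(O(L^7))$.

Finally, propose $\Stop$ with probability $1/2$, and otherwise propose a sample from $P$. Apply Lemma \ref{lem:sir} with $N=\lceil2U/\beta\rceil$.
\end{proof}

\paragraph{The tree selector.} Let $\Gamma=CL^2$ and $\ell=4L$. Index the coordinates by the nodes of the smallest complete binary tree with $q\ge m$ nodes. Then $q\le2m$, and the height is at most $L$. For $y_0,y,y'\in M$, define
\begin{gather*}
a_Y(y_0)=\sum_{s=0}^\ell\tau^{-s}\sum_{y_1,\dots,y_s\in Y}\exp\Big(-\frac1r\sum_{i=1}^s\dist(y_{i-1},y_i)\Big),\\
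\kappa(y,y')=e^{-\dist(y,y')/(5r)},\qquad Z_Y(y)=\sum_{y'\in Y}\kappa(y,y')\,a_Y(y').
\end{gather*}
Thus $a_Y(y)\ge1$ is a weighted count of the walks that start at $y$. Tuples containing $\bot$ have weight $0$. The other tuples have weight
\begin{equation}\label{eq:tree}
w_Y(\omega)=\prod_{\text{nodes }v}a_Y(\omega_v)\,Z_Y(\omega_v)^{1-\deg v}\prod_{\text{edges }uv}\kappa(\omega_u,\omega_v),
\end{equation}
and $\Stop$ has weight $(n^4/\beta)^2$. A tuple is good if it has no $\bot$, its entries have diameter at most $\rho$, and every entry $y$ has $a_Y(y)\ge\tau$.

\begin{claim}\label{clm:tree}
The tree selector can be sampled exactly in time $\poly(n,L)$. The tuples with value $y$ at a given node have total weight $a_Y(y)Z_Y(y)$. Those with values $y,y'$ on a given edge have total weight $a_Y(y)a_Y(y')\kappa(y,y')$.
\end{claim}

\begin{proof}
Root the tree at any node $o$. Then \eqref{eq:tree} is $a_Y(\omega_o)Z_Y(\omega_o)$ times a product, over the edges directed away from $o$, of the transition probabilities $\kappa(y,y')a_Y(y')/Z_Y(y)$. This gives both formulas, and it lets us sample from the root downward. The values of $a_Y$ on $Y$ are computed with $\ell$ matrix--vector products.
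\end{proof}

Each walk in the definition of $a_Y(y)$ carries a factor $\tau^{-s}$, and these factors sum to at most $2n^\ell$. We will bound the contribution of long walks by the quantity
\begin{equation}\label{eq:xi}
\xi:=2n^{\ell+1}e^{-\rho/(5r)}\le\frac{\beta}{4q}.
\end{equation}
The inequality holds because $n\le2^L$ and $C$ is large.

\section{Utility}\label{sec:util}

We first show that both selectors find a cluster whenever a large one remains. It follows that each phase leaves few points near the optimal centers. It also follows that every published center removes so many points that its noisy count is correct up to a factor of $2$.

\begin{lemma}\label{lem:gibbs}
The Gibbs selector satisfies (S1) and (S2).
\end{lemma}

\begin{proof}
We split the tuples that are not good into three classes.

First, the tuples with fewer than $m$ entries have total weight at most $2^qn^m\le4^q$. By comparison with $\Stop$, their probability is at most $2^{-q}$.

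Second, consider a tuple with $s\ge m$ entries, one of which is farther than $r$ from at least $s/2$ entries. Replacing that entry by $\bot$ multiplies the weight by at least $e^{\lambda m/(2q)}=e^{2L}$. Each tuple arises in this way from at most $qn\le n^2$ others. So this class has probability at most $n^2e^{-2L}$.

In every remaining tuple, each entry is within $r$ of more than half of the entries. Any two entries then have a common neighbor, so the diameter is at most $2r$. If such a tuple is not good, its entries lie in a ball $B(y,2r)$, with $y\in Y$, that holds fewer than $\tau/2$ points of $Y$. This third class has weight at most $n(3/2)^q$, and hence probability at most $n4^{-q}$.

Since $q\ge L^2$, each of the three bounds is at most $\beta^2$. This proves (S1).

For (S2), the tuples that take all $q$ coordinates from the given set have total weight at least $16^q$. So $\Stop$ has probability at most $2^{-q}$.
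\end{proof}

\begin{lemma}\label{lem:tree}
The tree selector satisfies (S1) and (S2).
\end{lemma}

\begin{proof}
We may assume that $Y$ is nonempty. Let $\bar a=\max_{y\in Y}a_Y(y)$. By Claim \ref{clm:tree}, the tuples have total weight at least $\bar a^2$. By the same claim, the tuples with an edge longer than $20Lr$ have weight at most $qn^2\bar a^2e^{-4L}\le\beta\bar a^2/2$. All other tuples have diameter at most $40L^2r\le\rho$. The tuples with an entry $y$ such that $a_Y(y)<\tau$ have weight at most
\[
q\cdot n\tau\cdot n\bar a\le n^4\bar a\le\frac\beta2\Big(\bar a^2+\frac{n^8}{\beta^2}\Big).
\]
So the tuples that are not good have probability at most $\beta$.

Suppose that $B(y,\rho)$ holds fewer than $\tau/2$ points of $Y$. The walks from $y$ that stay in this ball contribute at most $\sum_s2^{-s}\le2$ to $a_Y(y)$. The other walks contribute at most $\xi$. So $a_Y(y)<\tau$, and $y$ is not an entry of a good tuple. This completes (S1).

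For (S2), the walks of $\ell$ steps inside the given set show that $\bar a\ge(16/e)^\ell\ge2^{8L}$. Hence $\bar a^2\ge(n^4/\beta)^2/\beta$.
\end{proof}

\begin{theorem}\label{thm:util}
Given a selector of spread $\Gamma$, sampled to within total variation distance $3\beta$, the algorithm returns with probability $1-\delta/n$ a set $S$ with
\[
\cost_D(S)\le O(b\Gamma)^z(\OPT+k\tau).
\]
\end{theorem}

\begin{proof}
There are $O(n^2)$ rounds. Couple each draw with an exact one. Except with probability $O(n^2\beta)\le\delta/n$, all of the following hold:
\begin{itemize}
\item every coupling succeeds, and every tuple drawn is good;
\item every call to the locator succeeds;
\item no phase stops while $Y$ contains $16\tau$ points of diameter at most $r$;
\item every Laplace variable has absolute value at most $\tau/8$.
\end{itemize}
Assume this. Each center $c$ is within $b\rho$ of every entry of its tuple. By (S1) it removes $n_c\ge\tau/2$ points. So every phase ends with $\Stop$, and $n_c/2\le\tilde n_c\le2n_c$ for all $c$.

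Let $S^*$ be an optimal solution, and let $Y_j$ be the set that remains after phase $j$. A ball of radius $r_j/2$ contains fewer than $16\tau$ points of $Y_j$. Therefore
\[
|Y_j|\le16k\tau+|\{x\in D:\dist(x,S^*)>r_j/2\}| .
\]
Also $|Y_J|<16\tau$, because $r_J=1$.

Let $\phi(x)$ be the center that removed $x$, and put $H=(b+1)\Gamma$. A point removed in phase $0$ has $\dist(x,\phi(x))^z\le Hr_0\le2H/n$. A point removed in phase $j+1$ belongs to $Y_j$ and has $\dist(x,\phi(x))\le2Hr_j$. Summing geometric series,
\[
V:=\sum_{x\in D\setminus Y_J}\dist(x,\phi(x))^z\le2H+\sum_{j<J}|Y_j|(2Hr_j)^z\le O(H)^z(\OPT+k\tau).
\]

Let $X$ be the multiset of the points $\phi(x)$. Then $\cost_X(S^*)\le2^{z-1}(V+\OPT)$. Every set of centers has the same cost on $X$ and on $\tilde X$, up to a factor of $2$. So local search returns $S$ with $\cost_X(S)=O(V+\OPT)$. Finally, $\cost_D(S)\le16\tau+2^{z-1}(V+\cost_X(S))$.
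\end{proof}

\section{Privacy}\label{sec:priv}

\begin{theorem}\label{thm:priv}
Given a selector, sampled to within total variation distance $3\beta$, the algorithm is $(\eps,\delta)$-DP.
\end{theorem}

We first finish verifying Definition \ref{def:sel}. We then show that adding a point $x$ affects a round only through the outcomes that remove $x$. This lets us apply the argument of \cite{GLMRT}.

\begin{lemma}\label{lem:stable}
For both selectors, tuples good for $Y$ are good for $Y'$, and (S3) and (S4) hold.
\end{lemma}

\begin{proof}
For the Gibbs selector the first assertion is clear. The weight of a tuple does not depend on $Y$, which gives (S3). Replacing the coordinates in $I$ by $\bot$ multiplies the weight by at least $\tau^{|I|}$, which gives (S4).

For the tree selector, write $a,Z,w$ for the quantities of $Y$, and $a',Z',w'$ for those of $Y'$. Clearly $a\le a'$ and $Z\le Z'$, so good tuples stay good. By the triangle inequality, deleting the visits to $x$ from a walk does not lengthen it. A walk through $Y$ has at most $\ell+1$ places where a run of visits to $x$ can be inserted, and each visit costs a factor $1/\tau$. Hence
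\begin{equation}\label{eq:a}
a'\le(1-1/\tau)^{-\ell-1}a=e^{O(\ell/\tau)}a\qquad\text{on all of }M.
\end{equation}
Separating the first step of a walk from $x$ gives
\begin{equation}\label{eq:first}
a(x)\le1+\frac1\tau\sum_{y\in Y}e^{-\dist(x,y)/r}a(y).
\end{equation}
Let $\omega$ be good for $Y'$. By \eqref{eq:a}, each of its entries $y$ has $a(y)\ge\tau/2$.

\emph{Proof of (S3).} Let $y\in Y$ be an entry, so that $Z(y)\ge a(y)\ge\tau/2$. By \eqref{eq:first} and the triangle inequality, $\kappa(y,x)a(x)\le1+Z(y)/\tau$. Together with \eqref{eq:a}, this gives $Z'(y)\le e^{O(\ell/\tau)}Z(y)$. Hence $w'(\omega)/w(\omega)=e^{\pm O(q\ell/\tau)}$. Since $q\ell/\tau\le8\eps/(CL)$, this ratio is within $\eta/2$ of $1$.

Now suppose that every entry $y$ has $\dist(y,x)>\rho$. The differences $a'(y)-a(y)$ and $Z'(y)-Z(y)$ are sums over walks from $y$ that visit $x$, and these walks have length more than $\rho$. So both differences are at most $\xi$. On $Y$ we have $a,Z\ge1$, and $\sum_v(\deg v-1)\le q$. Hence $w'(\omega)/w(\omega)$ lies between $(1+\xi)^{-q}$ and $(1+\xi)^q$. By \eqref{eq:xi}, it is within $\beta$ of $1$.

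\emph{Proof of (S4).} Here $a(x)\ge\tau/2\ge2$. So $Y$ is nonempty, and \eqref{eq:first} gives
\begin{equation}\label{eq:replace}
a(x)\le\frac2\tau\sum_{y\in Y}e^{-\dist(x,y)/r}a(y).
\end{equation}
Extend $w$ to tuples containing $x$ by formula \eqref{eq:tree}. The exponents of $Z$ in that formula are nonpositive, so \eqref{eq:a} gives $w'(\omega)\le2w(\omega)$.

Take any tuple with $x$ at a node $v$, and replace this occurrence by $y\in Y$. Put $\theta=e^{\dist(x,y)/(5r)}$. At most three factors $\kappa$ change, and each decreases by a factor of at most $\theta$. Since $Z(y)\le\theta Z(x)$, the factor $Z^{1-\deg v}$ decreases by a factor of at most $\theta^2$. The total loss is at most $\theta^5=e^{\dist(x,y)/r}$, which cancels the exponential in \eqref{eq:replace}. So the weight of the tuple is at most $2/\tau$ times the total weight of its replacements. Apply this to each node of $I$ in turn.
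\end{proof}

Let $P_Y$ be the law of what one round publishes on $Y$, when the selector is sampled exactly.

\begin{lemma}\label{lem:round}
Let $Y'$ be $Y$ with a point $x$ added. There is a function $h$ with $|h|\le\eta$, vanishing at $\Stop$ and outside $B(x,R)$, such that $P_{Y'}$ is within total variation distance $O(\beta)$ of the law
\[
Q=\frac{1+h}{1+\E_{P_Y}h}\,P_Y .
\]
\end{lemma}

\begin{proof}
Let $\mathcal L_\omega$ be the law of $\Loc_\rho(\omega)$. Let $\Lambda$ be the measure $\sum_\omega w_Y(\omega)\mathcal L_\omega$, plus the weight of $\Stop$ placed at $\Stop$. Define $\Lambda'$ in the same way from $Y'$. Writing $\|\cdot\|$ for the total variation norm of a measure, we have $P_Y=\Lambda/\|\Lambda\|$ and $P_{Y'}=\Lambda'/\|\Lambda'\|$.

In this proof, ``good'' means good for $Y'$. Decompose $\Lambda'-\Lambda=\Theta_1+\Theta_2+\Theta_3$ as follows.
\begin{itemize}
\item $\Theta_1$ comes from the good tuples that avoid $x$ and have an entry within $\rho$ of $x$.
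\item $\Theta_2$ comes from the good tuples that contain $x$.
\item $\Theta_3$ comes from all other tuples.
\end{itemize}
A tuple over $Y$ that is not good for $Y'$ is not good for $Y$ either. So (S1) and (S3) give $\|\Theta_3\|\le2\beta\|\Lambda\|+\beta\|\Lambda'\|$. By (S3), $|\Theta_1|\le(\eta/2)\Lambda$ as measures.

In (S4), the entries of $\omega$ and $\tilde\omega$ differ by at most $2|I|$ insertions and deletions. Moreover, the pair $(I,\tilde\omega)$ determines $\omega$. So by \eqref{eq:group}, every event $A$ satisfies
\begin{align*}
\Theta_2(A)&\le\sum_{I\ne\emptyset}2\Big(\frac{2e^2}\tau\Big)^{|I|}\sum_{\tilde\omega}w_Y(\tilde\omega)\big(\mathcal L_{\tilde\omega}(A)+\beta\big)\\
&\le2\Big(\big(1+2e^2/\tau\big)^q-1\Big)\big(\Lambda(A)+\beta\|\Lambda\|\big)\le\frac\eta2\big(\Lambda(A)+\beta\|\Lambda\|\big).
\end{align*}
The last step uses $q/\tau\le\eps/(CL)$. It follows that $\Theta_2$ differs from the measure $\min(\Theta_2,\eta\Lambda/2)$ by a mass of at most $\beta\|\Lambda\|$. The bounds on the three parts also show that $\|\Lambda'\|\le2\|\Lambda\|$.

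Every tuple that contributes to $\Theta_1$ or $\Theta_2$ is good and has an entry within $\rho$ of $x$. On such a tuple the locator's output lies in $B(x,R)$, except with probability $\beta$. So $|\Theta_1|$ and $\Theta_2$ have mass $O(\beta)\|\Lambda\|$ outside $B(x,R)$.

Let $h$ be the density, with respect to $\Lambda$, of the restriction of $\Theta_1+\min(\Theta_2,\eta\Lambda/2)$ to $B(x,R)$. Then $|h|\le\eta$, and $\|\Lambda'-(1+h)\Lambda\|=O(\beta)\|\Lambda\|$. Normalizing proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:priv}]
Let $D'$ be $D$ with a point $x$ added. The published transcript of Step 1 determines which balls have been removed. So, given a prefix of the transcript, the remaining sets in the two runs are some $Y$ and $Y$ with $x$ added. This lasts until a published center falls in $B(x,R)$, for the current value of $R$. We call this a \emph{hit}. After a hit, the two remaining sets are equal.

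Let $\mathcal P$ be the law of the transcript on $D$ under exact sampling. Let $\mathcal Q$ be the law of the process that uses the distribution $Q$ of Lemma \ref{lem:round} up to and including the first hit, and $P_Y$ afterward. The actual transcripts on $D$ and $D'$ are within total variation distance $O(n^2\beta)$ of $\mathcal P$ and $\mathcal Q$, respectively.

For each round $i$ up to and including the first hit, let $p_i=P_Y(B(x,R))$. Put $p_i=0$ afterward. The function $h_i$ of round $i$ satisfies $|\E_{P_Y}h_i|\le\eta p_i$, and it vanishes at the published outcome unless that outcome is a hit. Therefore
\[
\Big|\ln\frac{d\mathcal Q}{d\mathcal P}\Big|\le2\eta\Big(1+\sum_ip_i\Big).
\]
Under either law, round $i$ is a hit with conditional probability at least $p_i/2$. Since $e^u(1-u)\le1$, the process
\[
\exp\Big(\sum_{i\le t}p_i/2\Big)\cdot\mathbf 1[\text{no hit in rounds }1,\dots,t]
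\]
is a nonnegative supermartingale. It ever exceeds $e^L$ with probability at most $e^{-L}\le\beta$. The round of the hit adds at most $1$ to the sum. So under either law, $\sum_ip_i\le2L+1$ except with probability $\beta$. On this event the log-ratio is at most $8\eta L=\eps/2$ in absolute value. Thus Step 1 is $(\eps/2,O(n^2\beta))$-DP, and $O(n^2\beta)\le\delta$.

Given the transcript, $x$ changes at most one count $n_c$, and changes it by $1$. So Step 2 is $(\eps/2,0)$-DP. Step 3 is post-processing, and composition finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:norm}]
By Lemmas \ref{lem:gibbs}, \ref{lem:tree} and \ref{lem:stable}, both constructions are selectors. Their spreads are $2$ and $CL^2$. Claims \ref{clm:sample} and \ref{clm:tree} give the running times, and Theorems \ref{thm:util} and \ref{thm:priv} give utility and privacy. This proves Theorem \ref{thm:main}. Applying it with the locator of Lemma \ref{lem:loc} proves Theorem \ref{thm:norm}.
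\end{proof}

\end{document}
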